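# An Infinite Hierarchy of Microcanonical Transitions in the Two-Dimensional Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical inflection-point analyses of the square-lattice Ising model have found two third-order transitions besides the critical one. We prove that the same criterion yields infinitely many transitions. The ferromagnetic phase contains exactly one independent transition of each odd order $n\ge3$ and no other transition. In the paramagnetic phase, dependent transitions occur for a set of orders of explicit positive density. Each family accumulates at a single noncritical energy, which we determine. Every nondegenerate transition is also present on all sufficiently large $L\times L$ lattices, with a temperature shift $\mathcal O(L^{-2})$.

## 1. Introduction

The free energy of the two-dimensional Ising model is singular at only one positive temperature [1]. The microcanonical method of Qi and Bachmann [2] uses a wider notion of transition, based on least-sensitive inflection points of the entropy and its derivatives. On lattices with up to $192^2$ spins, it gave one additional third-order signal on each side of the critical point [2, 3].

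Sitarachu and Bachmann later located these signals numerically in the thermodynamic limit, at $T\approx2.229$ and $T\approx2.567$ [4]. Rocha, Dias and Costa related the method to partition function zeros [5]. Wang et al. [6] expressed the third-order criterion through energy cumulants by a saddle-point argument, and recovered both temperatures numerically from Onsager's solution. The criterion is defined at every order, but to our knowledge the infinite lattice has not been analyzed beyond the third.

Here we treat all orders by continuing the entropy to complex energies. We classify the transitions of the ferromagnetic phase completely, and those of the paramagnetic phase at large order. We then show that they are visible in the exact densities of states of finite lattices.

## 2. Inflection-point analysis at arbitrary order

Let $s(e)$ be the entropy per spin as a function of the energy per spin, with $k_{\rm B}=1$. The inverse temperature is $\beta(e)=s'(e)$. Following [2], a *transition of order $n$* is a positive local minimum or a negative local maximum of $s^{(n)}$. It is *independent* if $(-1)^{n-1}s^{(n)}>0$ there, and *dependent* otherwise.

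Where $s$ is smooth, a transition requires
$$s^{(n+1)}=0,\qquad s^{(n)}s^{(n+2)}\ge0. \tag{1}$$
With strict inequality, (1) is also sufficient, and we call the transition *nondegenerate*.

For $N$ spins with density of states $g_L(E)$ and level spacing 4, we use symmetric differences as in [3]:
$$s_L^{(n)}(e)=N^{n-1}(\Delta^n\ln g_L)(Ne),\qquad \Delta h(E)=\frac{h(E+4)-h(E-4)}{8}.$$
Finite-size transitions are the corresponding extrema on the energy grid. A tie between two adjacent levels counts as one extremum.

Extrema of this kind are known in function theory as Fourier critical points [7]. Our large-order analysis follows Pólya's principle that zeros of high derivatives gather where two singularities are equally near [8, 9]. The finite-size analysis uses the conditioning idea of Dobrushin and Tirozzi [10]; see [11] for related expansions. The estimates we need are derived below.

## 3. Results

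The energy of $N=L^2$ spins $\sigma_i=\pm1$ on the periodic square lattice is $E=-\sum_{\langle i,j\rangle}\sigma_i\sigma_j$. Let $Z_L(\beta)$ be the partition function and $f=\lim N^{-1}\ln Z_L$. For real $\beta\ne\pm\beta_c$, where $\sinh2\beta_c=1$, the function $f$ is analytic with $f''>0$. The entropy is the even function $s(e)=f(\beta)+\beta e$, where $e=-f'(\beta)$. The critical energy is $e_c=-\sqrt2$.

Write $F(k)=2K(k)/\pi$, with $K$ the complete elliptic integral of modulus $k$. After a Landen transformation, Onsager's energy [1] reads
$$e=\mathcal E(k)=-\sqrt{1+k}\,[1+(1-k)F(k)],\qquad k=\sinh^{-2}2\beta, \tag{2}$$
in the ferromagnetic phase $-2<e<e_c$, and
$$-e=X(k)=\sqrt{1+1/k}\,[1-(1-k)F(k)],\qquad k=\sinh^{2}2\beta, \tag{3}$$
in the paramagnetic phase $e_c<e<0$. In both cases $0<k<1$.

**Theorem 1.** *There is a function $0\le\rho\le1/4$, vanishing on $(-2,e_c)$, such that*
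$$\beta(e)=\int_{-\infty}^{\infty}\frac{\rho(t)\,dt}{|t-e|},\qquad -2<e<e_c. \tag{4}$$
*The ferromagnetic phase contains exactly one transition of each odd order $n\ge3$, and no others. All are independent and nondegenerate. With $R=1-1/\sqrt2$, their energies satisfy*
$$e_n=-1-\frac1{\sqrt2}+\frac{R}{2n}\left[\ln\frac{n\ln^2n}{\pi R}+o(1)\right]. \tag{5}$$

For the paramagnetic phase, define
$$Y(r)=\sqrt{1/r-1}\,[(1+r)F(r)-1],\qquad b=\max_{0<r<1}Y(r),\qquad x_*=\frac{2-b^2}{2\sqrt2}.$$
The function $Y$ is positive and tends to zero at both ends. From $F(r)\le(1-r^2)^{-1/2}$ we get $Y(r)\le(\sqrt{1+r}-\sqrt{1-r})/\sqrt r<\sqrt2$. Thus $0<b<\sqrt2$ and $0<x_*<\sqrt2$.

**Theorem 2.** *For each sufficiently large $n$, the paramagnetic phase contains at most one transition of order $n$, and any such transition is dependent. The orders that occur have natural density*
$$\nu=\frac1\pi\arctan\frac{\sqrt2}{b}\in\left(\frac14,\frac12\right).$$
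*The orders of the nondegenerate transitions have the same density. The transition energies converge to $-x_*$.*

**Theorem 3.** *For each fixed $n\ge1$, uniformly on compact subsets of $(-2,e_c)\cup(e_c,0)$,*
$$s_L^{(n)}(e)=s^{(n)}(e)+\frac1{2L^2}\frac{d^n}{de^n}\ln|s''(e)|+\mathcal O(L^{-4}). \tag{6}$$
*For all large $L$, a small neighborhood of any nondegenerate transition contains exactly one finite-size transition of that order. It has the same type, and its energy and temperature differ from their limits by $\mathcal O(L^{-2})$.*

For orientation, evaluation by hand gives $b\approx0.653$, $x_*\approx0.556$ and $\nu\approx0.36$. The two accumulation temperatures are about $2.05$ and $4.0$. These decimals are not used in the proofs.

### 3.1. The critical singularity

Let $F_*(k)=F(\sqrt{1-k^2})$. We use the standard connection formulas [12, §§19.7, 19.12]
$$F_*(k)=\frac2\pi F(k)\ln\frac4k+h_0(k), \tag{7}$$
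$$F(k)=\frac1\pi F_*(k)\ln\frac8{1-k}+h_1(k), \tag{8}$$
$$F(k+i0)=\frac1k\,[F(1/k)+iF_*(1/k)]\qquad(k>1). \tag{9}$$
Here $F$ and $h_0$ are even and analytic in $|k|<1$, with $F(0)=1$ and $h_0(0)=0$. The functions $F_*$ and $h_1$ are real-analytic at $k=1$.

Since $s$ is even, we may study the paramagnetic phase at $x=-e\in(0,\sqrt2)$. Each phase then has a critical point $t_0$ as its right endpoint, namely $t_0=-\sqrt2$ or $t_0=\sqrt2$. Let $y$ be $t_0$ minus the energy, and let $w=1-k$. In both phases, (2), (3) and (8) give
$$y=\frac{\sqrt2}{\pi}\,w\,[A_1(w)\ln(1/w)+A_2(w)],\qquad s'=s'(t_0)+\frac{w}{4\sqrt2}+\mathcal O(w^2),$$
where $A_1$ and $A_2$ are real-analytic at zero and $A_1(0)=1$.

Put $w=\pi y/(\sqrt2\Lambda)$. The first equation becomes
$$\Lambda=A_1(w)\,[\ln(1/y)+\ln(\sqrt2\Lambda/\pi)]+A_2(w).$$
For small $|y|$ and $|\arg y|<2\pi$, the right side is a contraction of the disc $|\Lambda-\ln(1/y)|\le|\ln y|^{1/2}$. Its fixed point is analytic in $y$, with $\Lambda\sim\ln(1/|y|)$ and $\operatorname{Im}\Lambda=-\arg y+o(1)$.

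Thus $s'$ continues analytically from the left around $t_0$ and remains bounded. Setting $y=\tau\exp(-i\pi)$, we find for this continuation
$$\frac1\pi\operatorname{Im}s'(t_0+\tau+i0)\sim\frac{\pi\tau}{8\ln^2\tau},\qquad\tau\downarrow0. \tag{10}$$
For small fixed $\eta>0$, the substitution $\tau=Dv/n$ then gives
$$\frac1\pi\int_0^\eta\frac{\operatorname{Im}s'(t_0+\tau+i0)}{(D+\tau)^{n+1}}\,d\tau\sim\frac{\pi D^{1-n}}{8n^2\ln^2n}, \tag{11}$$
uniformly for $D$ in compact subsets of $(0,\infty)$.

### 3.2. The ferromagnetic phase: proof of Theorem 1

**Inverting the energy.** Let $\mathbb H$ be the upper half-plane. Continue $F$ from $\mathbb H$ through the ray $(1,\infty)$ to the simply connected domain $\Omega=\mathbb C\setminus(-\infty,1]$. With the principal square root, (2) defines an analytic function on $\Omega$. We claim that $\mathcal E$ maps
$$\Omega_+=\{k\in\Omega:\operatorname{Im}\mathcal E(k)>0\}$$
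conformally onto $\mathbb H$.

By (8), passing clockwise around $k=1$ replaces $F$ by $F+2iF_*$. By (7), $F_*(r\exp(\mp i\pi))=F_*(r)\pm2iF(r)$. Together with (9), these rules give the boundary values below. In the table, $c=|1+k|^{1/2}$, and $F,F_*\ge1$ are evaluated at $r=\min(|k|,1/|k|)$.

| Edge of the cut | Continued value of $F$ | $\operatorname{Im}\mathcal E$ |
|---|---|---|
| upper, $-1<k<1$ | $F$ | $0$ |
| lower, $0<k<1$ | $F+2iF_*$ | $-2c(1-k)F_*$ |
| lower, $-1<k<0$ | $-3F+2iF_*$ | $-2c(1-k)F_*$ |
| upper, $k<-1$ | $r(F-iF_*)$ | $-c[1+(1+r)F]$ |
| lower, $k<-1$ | $-r(3F+iF_*)$ | $-c[3(1+r)F-1]$ |

Every entry in the last column is nonpositive. At $k=1$ and $k=-1$, the limits of $\mathcal E$ are $-\sqrt2$ and $0$. As $k\to0$ from the lower half-plane, $\operatorname{Im}\mathcal E\to-\infty$. At infinity, (7) and (9) give
$$\mathcal E(k)=\frac{4i}{\pi}\,z\ln(2z)\,[1+\mathcal O(z^{-2})],\qquad z=\sqrt k,\quad\operatorname{Re}z>0. \tag{12}$$
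Hence $\mathcal E$ is bounded on bounded subsets of $\Omega_+$, and $\mathcal E:\Omega_+\to\mathbb H$ is proper. All points of $\mathbb H$ therefore have the same number of preimages, counted with multiplicity.

We count the preimages of $(4i/\pi)z_0\ln(2z_0)$ for large real $z_0$. They must be large. Comparing moduli in (12) gives $|z|/z_0\to1$, and then (12) itself gives $z/z_0\to1$. By Rouché's theorem, the disc $|z/z_0-1|<1/2$ contains exactly one solution. This proves the claim.

Let $k(e)$ be the inverse map. Since $\mathcal E'>0$ on $(0,1)$, it extends to $(-2,e_c)$ and agrees there with the physical inverse. Thus
$$\beta(e)=\tfrac12\operatorname{arsinh}\big(k(e)^{-1/2}\big)$$
continues the inverse temperature to all of $\mathbb H$. Its imaginary part has the sign opposite to that of $\operatorname{Im}k$, and modulus less than $\pi/4$. By (12), $\beta=\mathcal O(\ln|e|/|e|)$ at infinity.

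**Positivity.** By (9), the ray $(1,\infty)$ lies in $\Omega_+$. Its image is a simple arc from $e_c$ to infinity. This arc divides $\mathbb H$ into a left part, bordering $(-\infty,e_c)$, and a right part, bordering $(e_c,\infty)$.

Off the arc, $\operatorname{Im}k(e)\neq0$. It is positive just above $(-2,e_c)$, hence throughout the left part. It is negative in the right part, because $\Omega_+$ contains points on both sides of the ray. The boundary values of $\operatorname{Im}\beta$, which exist almost everywhere, are consequently nonpositive for $t<-2$, zero on $(-2,e_c)$, and nonnegative for $t>e_c$.

A bounded harmonic function is the Poisson integral of its boundary values. Together with the decay of $\beta$, this gives
$$\beta(e)=\frac1\pi\int\frac{\operatorname{Im}\beta(t+i0)}{t-e}\,dt.$$
This is (4), with $\rho(t)=|\operatorname{Im}\beta(t+i0)|/\pi$.

The behavior of $\rho$ at $e_c$ is given by (10). Near the ground state, $\mathcal E(k)+2=k^2/2+\mathcal O(k^3)$, so $\beta=-\frac18\ln(e+2)$ up to a real constant and $o(1)$. Hence $\rho(t)\to1/8$ as $t\uparrow-2$.

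**Classification.** Differentiating (4) gives
$$\frac{s^{(n)}(e)}{(n-1)!}=\int_{e_c}^{\infty}\frac{\rho(t)\,dt}{(t-e)^n}+(-1)^{n-1}\int_{-\infty}^{-2}\frac{\rho(t)\,dt}{(e-t)^n}. \tag{13}$$
All odd derivatives are strictly positive, so (1) excludes every even order. Order one is excluded by $s''<0$.

For odd $n\ge3$, the function $s^{(n)}$ is positive and has a positive second derivative. By the edge behavior of $\rho$, it tends to $+\infty$ at both ends of $(-2,e_c)$. It therefore has exactly one extremum, a nondegenerate positive minimum $e_n$.

To locate $e_n$, consider (13) at order $n+1$. By (11) and the limit $\rho\to1/8$, the ratio of the first integral to the second is
$$[1+o(1)]\,\frac{\pi(e_c-e)}{n\ln^2n}\left(\frac{e+2}{e_c-e}\right)^n,$$
locally uniformly in $e$. The exact ratio increases with $e$ and equals one at $e_n$. Thus $e_n$ tends to the midpoint $-2+R$. Taking logarithms and expanding about the midpoint gives (5). ∎

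### 3.3. The paramagnetic phase: proof of Theorem 2

**The nearest singularities.** The function $X$ in (3) is analytic in $\mathbb H$ and continuous up to the real axis. With $r$, $F$ and $F_*$ as in the table, its boundary values are
$$X=\begin{cases}\sqrt{1-r}\,[1-(1+r)(F-iF_*)],&k<-1,\\ iY(r),&-1<k<0,\\ \text{increasing from }0\text{ to }\sqrt2,&0<k<1,\\ \sqrt{1+r}\,[1+(1-r)(F+iF_*)],&k>1.\end{cases}$$
The first piece lies in the open second quadrant. The last lies in $\mathbb H$ and has real part $-\mathcal E(r)>\sqrt2$. At infinity, $X=2+(2i/\pi)\ln(4k)+o(1)$.

The image of the boundary of a large upper half-disc therefore winds once around any given point of
$$\Sigma=\{z:\ 0<\operatorname{Re}z<\sqrt2,\ \operatorname{Im}z>0\}.$$
By the argument principle, each point in the component of $\mathbb C\setminus X(\mathbb R)$ containing $\Sigma$ has exactly one preimage in $\mathbb H$. This component includes both sides of the slit $(0,ib]$.

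At a root of $Y(r)=y$ of multiplicity $m$, the map $X$ opens a small half-disc to an angle $m\pi$ at $iy$. By uniqueness of preimages, these multiplicities sum to at most two for each $y\in(0,b]$. It follows that $Y$ has a unique maximizer $r_0$, that $Y''(r_0)<0$, and that $Y'>0$ on $(0,r_0)$.

The inverse $k(z)$ on $\Sigma$ thus takes values in $(-r_0,0)$ along $(0,ib)$. Near $ib$ it is a convergent power series in $(z-ib)^{1/2}$ with nonzero linear term. Since $0<r_0<1$, such an expansion also holds for
$$s'(z)=-\tfrac12\operatorname{arsinh}\sqrt{k(z)}.$$
This function is real on $(0,\sqrt2)$, imaginary on $(0,ib)$, and analytic at zero. Schwarz reflection extends it to the strip $|\operatorname{Re}z|<\sqrt2$, cut along $\pm i[b,\infty)$. It has square-root branch points at $\pm ib$. Section 3.1 continues it to a slit neighborhood of $\sqrt2$.

**High derivatives.** Put $u_n(x)=s^{(n+1)}(x)/n!$. Condition (1) becomes
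$$u_n=0,\qquad u_{n-1}u_{n+1}\ge0.$$

Fix $x_0\in[0,\sqrt2]$ and let $d_0=\min(\sqrt2-x_0,|x_0-ib|)$. The two distances agree exactly when $x_0=x_*$. For small $\eta$, the function $s'$ is analytic in the disc of radius $d_0+\eta$ about $x_0$, apart from short slits starting at the nearest singularities. For $x<\sqrt2$ near $x_0$, Cauchy's formula splits $u_n(x)$ into the following contributions.

- The circle contributes $\mathcal O((d_0+\eta/2)^{-n})$.
- The real slit, present if $x_0\ge x_*$, contributes the integral in (11). Its integrand is positive. For $x_0<\sqrt2$, it is asymptotic to
$$P_n(x)=\frac{\pi(\sqrt2-x)^{1-n}}{8n^2\ln^2n}.$$
- The imaginary slits, present if $x_0\le x_*$, carry jumps proportional to $\sqrt\tau\,[1+\mathcal O(\tau)]$ at $\pm i(b+\tau)$. Watson's lemma applies because $\operatorname{Re}[i/(ib-x)]>0$. Together they contribute $\operatorname{Re}W_n+o(|W_n|)$, where
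$$W_n(x)=C\,n^{-3/2}(ib-x)^{1/2-n},\qquad C\ne0.$$

All estimates are uniform near $x_0$.

If $x_0>x_*$, including $x_0=\sqrt2$, the real slit contributes at least a constant times $(d_0+\eta/4)^{-n}$. Hence $u_n>0$ near $x_0$ for large $n$, and there is no transition.

If $x_0<x_*$, then $W_n$ dominates. At zeros of $u_n$, its phase approaches $\pm\pi/2$. Moreover, $W_{n\mp1}/W_n\to(ib-x)^{\pm1}$, and these two numbers have imaginary parts of opposite signs. Thus $u_{n-1}u_{n+1}<0$, and again there is no transition. The same argument applies near $x_*$ along any sequence with $|W_n|/P_n\to\infty$.

By compactness, transitions of large order converge to $x_*$. At these transitions $|W_n|/P_n$ is bounded above by the last argument, and bounded away from zero because $u_n=0$.

**Scaling near $x_*$.** The triangle with vertices $x_*$, $\sqrt2$ and $ib$ is isosceles. Its legs have length $d=\sqrt2-x_*$, and its apex angle is
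$$\psi=\arg(ib-x_*)=2\arctan(\sqrt2/b)\in(\pi/2,\pi).$$
Set $\ell_n=\ln(\sqrt n\ln^2n)$ and $\lambda=\exp(-i\psi)-1$. Then
$$\frac{W_n}{P_n}=C_1(x)\exp(\ell_n)\,\omega(x)^n,\qquad\omega(x)=\frac{\sqrt2-x}{ib-x},$$
where $C_1$ is smooth and nonzero, and
$$\ln\omega(x)=-i\psi+\lambda\,\frac{x-x_*}{d}+\mathcal O((x-x_*)^2).$$
Since $\operatorname{Re}\lambda<0$, the function $\ln|W_n/P_n|$ decreases near $x_*$ with slope of order $n$. It vanishes at a unique point $\xi_n=x_*+\mathcal O(\ln n/n)$. Because $\operatorname{Im}\lambda/\operatorname{Re}\lambda=\cot(\psi/2)$, the phase of $W_n$ at $\xi_n$ is
$$\theta_n=-n\psi-\ell_n\cot(\psi/2)+\text{const}+o(1). \tag{14}$$

Write $x=\xi_n+vd/n$. By the bounds on $|W_n|/P_n$, all transitions of large order have bounded $v$. Along any subsequence with $\theta_n\to\theta$ modulo $2\pi$, we have for each fixed $j$
$$\frac{u_{n+j}}{P_{n+j}}\longrightarrow G_j(v)=1+\operatorname{Re}\exp(i\theta-ij\psi+\lambda v),$$
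locally uniformly in $v$. The limits obey
$$G_0'=G_1-G_0,\qquad G_{j-1}-2\cos\psi\,G_j+G_{j+1}=2-2\cos\psi>0. \tag{15}$$

**Which orders occur.** At a zero of $G_0$ we can write $\exp(i\theta+\lambda v)=-\exp(i\alpha)/\cos\alpha$ with $|\alpha|<\pi/2$. Then
$$G_{\pm1}=1-\cos\psi\mp\sin\psi\tan\alpha,\qquad v=\frac{\ln\cos\alpha}{1-\cos\psi},$$
$$\theta\equiv\pi+\alpha+\cot(\psi/2)\ln\cos\alpha\pmod{2\pi}. \tag{16}$$
The condition $G_{-1}G_1\ge0$ is equivalent to $|\alpha|\le\psi/2$. On this interval, the right side of (16) is strictly increasing and covers a closed arc $J$ of length $\psi$. Four conclusions follow for large $n$ in the subsequence.

1. If $\theta\notin J$, there is no transition of order $n$.
2. If $\theta$ is interior to $J$, then $G_0$ has a zero with $G_{\pm1}>0$. By (15), $G_0$ changes sign there. So $u_n$ has a nearby zero with $u_{n\pm1}>0$, which is a nondegenerate transition.
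3. Every transition has $u_{n-1}>0$. Otherwise (1) would give $G_{\pm1}\le0=G_0$, contrary to (15). At $e=-x$ we therefore have $(-1)^ns^{(n)}(e)>0$, so the transition is dependent.
4. There is at most one transition of order $n$. Two would have the same limiting $v$ by (16). Both would be minima of $u_{n-1}$, so $u_n$ would have a third zero between them. Rolle's theorem would give $G_0=G_1=G_2=0$, contrary to (15).

Every sequence of orders has a subsequence along which $\theta_n$ converges. Hence conclusions 3 and 4 hold for all large $n$. Likewise, for each $\eta>0$, conclusions 1 and 2 decide all large $n$ for which $\theta_n$ is farther than $\eta$ from the endpoints of $J$.

**Density.** By (14), any fixed number of consecutive phases form, up to $o(1)$, an orbit segment of the rotation by $-\psi$. If $\psi/2\pi$ is irrational, long segments equidistribute uniformly in their starting point. Then $\theta_n$ is equidistributed, and the required density is $\psi/2\pi$.

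Suppose instead that $\psi/2\pi=p/q$ in lowest terms. Then $q$ consecutive phases approach the vertices of a regular $q$-gon. Exactly $p$ of the corresponding orders carry a transition, and these are nondegenerate, unless a vertex lies within $\eta$ of an endpoint of $J$. By (14), this exception requires $\ell_n\cot(\psi/2)$ to lie within $2\eta$ of a fixed arithmetic progression.

Since $d\ell_n/dn\sim1/(2n)$, the exceptional orders fill geometrically spaced intervals of relative length $\mathcal O(\eta)$. Their upper density is therefore $\mathcal O(\eta)$. Letting $\eta\to0$ again gives the density $\psi/2\pi=\nu$. ∎

### 3.4. Finite lattices: proof of Theorem 3

For $\beta>0$, the exact partition function is [13, 14]
$$Z_L=\tfrac12\left[Z_{\frac12\frac12}+Z_{0\frac12}+Z_{\frac120}+\operatorname{sgn}(\beta-\beta_c)Z_{00}\right],$$
$$Z_{aa'}=2^N\prod_{p,q=0}^{L-1}\left[\cosh^22\beta-\sinh2\beta\left(\cos\frac{2\pi(p+a)}L+\cos\frac{2\pi(q+a')}L\right)\right]^{1/2}.$$
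Fix a compact interval of positive $\beta$ that avoids $\beta_c$. The bracket is at least $(1-\sinh2\beta)^2>0$. For $\beta$ in a complex neighborhood of the interval, its logarithm is therefore periodic and analytic in a strip in both angles. Riemann sums of such functions converge exponentially fast. Hence, uniformly in that neighborhood and for some $c>0$,
$$Z_L(\beta)=m\exp[Nf(\beta)]\,[1+\mathcal O(\exp(-cL))], \tag{17}$$
with $m=2$ in the ferromagnetic phase and $m=1$ in the paramagnetic phase.

All energies lie in $-2N+4\mathbb Z$, so Fourier inversion gives
$$g_L(E)=\frac2\pi\int_{-\pi/4}^{\pi/4}Z_L(\beta+it)\exp[(\beta+it)E]\,dt. \tag{18}$$

To bound the integrand away from $t=0$, choose $\lfloor L/4\rfloor^2$ mutually nonadjacent crosses, each consisting of a site and its four neighbors. Given all other spins, the crosses are independent and their energies add. Each state of a cross has conditional probability at least some $p_0>0$, uniformly on the chosen interval.

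If exactly three arms of a cross point up, flipping its center changes the energy by 4. The squared modulus of the characteristic function of each cross is thus at most $1-2p_0^2(1-\cos4t)$. Consequently,
$$\left|\frac{Z_L(\beta+it)}{Z_L(\beta)}\right|\le[1-2p_0^2(1-\cos4t)]^{\lfloor L/4\rfloor^2/2}.$$
This is exponentially small in $N$ for $\eta\le|t|\le\pi/4$.

Now take $E=Ne$ and $\beta=\beta(e)$ in (18), and use (17) for $|t|<\eta$. The exponent is $N[s(e)-f''(\beta)t^2/2+\mathcal O(t^3)]$, with $f''=1/|s''|$. For every $M$, Laplace's method gives the uniform expansion
$$\ln g_L(Ne)=Ns(e)+\ln\frac{4m}{\sqrt{2\pi N}}+\frac12\ln|s''(e)|+\sum_{j=1}^{M}\frac{c_j(e)}{N^j}+\mathcal O(N^{-M-1}).$$
The coefficients $c_j$ are analytic, being polynomials in $1/f''$ and the derivatives of $f$.

On smooth functions of $e$, the operator $(N\Delta)^n$ equals $d^n/de^n+\mathcal O(N^{-2})$. The operator $N^{n-1}\Delta^n$ turns the remainder into $\mathcal O(N^{n-M-2})$. Choosing $M=n+2$ proves (6).

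The same choice shows that the first and second difference quotients of $s_L^{(n)}$, taken between adjacent levels, are $s^{(n+1)}+\mathcal O(1/N)$ and $s^{(n+2)}+\mathcal O(1/N)$. Near a nondegenerate transition, the sequence $s_L^{(n)}$ is therefore strictly convex or strictly concave, and has the sign of $s^{(n)}$. Its first difference changes sign within $\mathcal O(1/N)$ of the transition energy. This gives exactly one extremum of the required type. The estimate for the temperature $1/s_L^{(1)}$ follows from (6) with $n=1$. ∎

## 4. Summary

The two additional transitions reported in [2–4, 6] are accompanied by infinitely many others. The ferromagnetic phase has exactly one at every odd order from three on, and these accumulate at $e=-1-1/\sqrt2$. The paramagnetic phase has dependent transitions at a fraction $\nu$ of all orders, accumulating at $e=-x_*$. Any finite collection of the nondegenerate transitions is present on all sufficiently large lattices. The number of transitions in each phase therefore diverges with $L$.

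Theorem 2 does not list the small orders that occur in the paramagnetic phase. Theorem 3 does not cover energies that approach $e_c$ as $L$ grows.

The entropy is analytic at every transition found here. Survival in the thermodynamic limit is thus shared by infinitely many regular points, and cannot by itself single out the third-order signals. Moreover, by (13), each independent transition in the ferromagnetic phase lies where the contributions of the ground-state cut and the critical cut to $s^{(n+1)}$ cancel. In this analytic sense, the independent transitions are also tied to the critical point.
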